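\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent{\sc #1}\par\smallskip}

\begin{document}

\title[Exact sequential selection from a permutation]
{The Exact Optimal Rule for Sequential Selection from a Random Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n$, the optimal way to select an increasing subsequence
online from a random permutation of length $n$: when $m$ usable values remain,
one accepts the $r$th smallest of them if and only if $r(3r-1)<6m$.
This lets us sharpen the Peng--Steele formula $\sqrt{2n}+\frac16\log n+O(1)$ for the
optimal expected length to a five term expansion with error $O(n^{-3/2})$, whose
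last coefficient is an explicit periodic function of $\sqrt{2n}$.
We also prove the uniform upper bound and the concavity that Peng and Steele left open.
\end{abstract}

\maketitle

\section{Selection from a Permutation}

The values of a uniform random permutation of $\{1,\dots,n\}$ are revealed one at a
time to an observer who knows $n$. Each value must be accepted or rejected when it
appears, and the accepted values must increase. We write $s(n)$ for the largest
expected number of acceptances that a nonanticipating strategy can achieve.

The relation $s(n)\sim\sqrt{2n}$ was predicted by \citet{BB} and proved by
\citet{SS}, and \citet{G} found a short proof. The sharpest earlier result that we
know is the theorem of \citet{PS},
\begin{equation}\label{eq:PS}
s(n)=\sqrt{2n}+\frac16\log n+O(1).
\end{equation}
Our first theorem shows that the bounded term converges, and it gives the two terms
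that follow the limit.

\begin{theorem}[Five Term Expansion]\label{thm:expansion}
There is a constant $c$, with $-0.92<c<-0.86$, such that as $n\to\infty$
\begin{equation}\label{eq:main}
s(n)=\sqrt{2n}+\frac16\log n+c+\frac{5}{9\sqrt{2n}}
+\frac1n\,Q\Big(\sqrt{2n}+\frac16\Big)+O(n^{-3/2}),
\end{equation}
where $Q$ is the continuous function of period one given by
\[
Q(\theta)=\frac{\theta}{2}-\frac{\theta^2}{4}
+\frac{e^{-2\theta}}{4(1-e^{-2})}-\frac{181}{864},\qquad 0\le\theta\le1 .
\]
\end{theorem}

The work done since \eqref{eq:PS} has concerned two neighboring models. If the
permutation is replaced by $n$ independent uniform variables, then \citet{Sek} showed
that the optimal value is $\widehat s(n)=\sqrt{2n}-\frac1{12}\log n+O(1)$. If such
variables arrive at the times of a unit rate Poisson process on $[0,t]$, then
\citet{GS} showed that the optimal value is
\[
\sqrt{2t}-\frac1{12}\log t+c^*+\frac{\sqrt2}{144\sqrt t}+O(t^{-1}).
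\]
Their formula, in which the constant comes from a coupling argument, is the closest
precedent for Theorem \ref{thm:expansion}. The periodic term in \eqref{eq:main} is a
new feature, and it is caused by the integrality of ranks.

In those two models the optimal strategy is defined implicitly, while explicit
strategies, such as that of \citet{AWX}, are known to come within $O(1)$ of the optimum
\citep{Sek}. For permutations we can give the optimal strategy itself. Call a value
\emph{admissible} at a given step if it was not revealed at an earlier step and it
exceeds every value accepted so far.

\begin{theorem}[The Pentagonal Rule]\label{thm:rule}
For every $n\ge1$ the following strategy is optimal. If there are $m$ admissible
values, and the value now revealed is the $r$th smallest of them, then accept it if
and only if
\begin{equation}\label{eq:rule}
\frac{r(3r-1)}{2}<3m .
\end{equation}
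Apart from ties at $(m,r)=(2,2)$ and $(m,r)=(4,3)$, each of these decisions is
strictly better than its alternative.
\end{theorem}

The name comes from the left side of \eqref{eq:rule}, which is the $r$th pentagonal
number. The proof also answers two questions from the last section of \citet{PS}.
They conjectured that the $O(1)$ term in \eqref{eq:PS} is negative for all $n$, and
they noted that concavity, which \citet{ANS} had proved for $\widehat s$, was not known
for $s$.

\begin{theorem}[Concavity and Sharp Uniform Bounds]\label{thm:shape}
The sequence $s(n)$ is concave, and $s(n)-\sqrt{2n}-\frac16\log n$ is strictly
decreasing. Hence, with best possible constants,
\[
c<s(n)-\sqrt{2n}-\frac16\log n\le 1-\sqrt2\qquad\text{for all }n\ge1 .
\]
\end{theorem}

We borrow from \citet{PS} the plan of pairing an approximate solution with a stability
estimate. Their comparison lemmas add up all past errors, so they cannot see below the
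constant term. We use instead an energy inequality in which past errors are damped
geometrically.

Section \ref{se:rec} gives the linear recursion for the value of the pentagonal rule,
together with its first 72 terms, which serve as our base case. Section
\ref{se:energy} proves the energy inequality, and Section \ref{se:approx} applies it to
an explicit approximate solution. Theorems \ref{thm:rule} and \ref{thm:shape} are
proved in Section \ref{se:opt}, and Theorem \ref{thm:expansion} is proved in Section
\ref{se:exp}. Section \ref{se:further} notes some consequences and open problems.

\section{Recursions for the Value}\label{se:rec}

Given the past, the admissible values appear in uniformly random order. If there are
$m$ of them and the first to appear has rank $r$, then rejection leaves $m-1$ of them
and acceptance leaves $m-r$. This gives the optimality equation of \citet{BB}
\citep[see][Section 2]{PS},
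\begin{equation}\label{eq:bellman}
s(m)=\frac1m\sum_{r=1}^m\max\{s(m-1),\,1+s(m-r)\},\qquad s(0)=0 .
\end{equation}

For $k\ge1$ we put
\[
N_k=\Big\lfloor\frac{k(3k-1)}6\Big\rfloor=\binom k2+\Big\lfloor\frac k3\Big\rfloor,
\qquad I_k=\{N_k+1,\dots,N_{k+1}\}.
\]
The length $\ell_k$ of the block $I_k$ is $k+1$ if $k\equiv2\pmod 3$, and it is $k$
otherwise. When $m\in I_k$ we have $k\le m$, and the rule \eqref{eq:rule} accepts
exactly the ranks $1,\dots,k$.

Let $v(m)$ be the expected number of acceptances under \eqref{eq:rule} when one starts
with $m$ admissible values, and let $d(m)=v(m)-v(m-1)$. For $m\in I_k$ we have
\begin{equation}\label{eq:v}
m\,v(m)=(m-k)v(m-1)+\sum_{r=1}^k\{1+v(m-r)\}.
\end{equation}
If we define a linear operator on sequences by
\[
(Tx)(m)=m\,x(m)+\sum_{i=1}^{k-1}(k-i)\,x(m-i),\qquad m\in I_k,
\]
then \eqref{eq:v} becomes
\begin{equation}\label{eq:d}
(Td)(m)=k\qquad\text{for }m\in I_k .
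\end{equation}
Optimality can be read off from the differences $V_k(n)=v(n)-v(n-k)$.

\begin{lemma}[Verification]\label{lm:verify}
If $d$ is nonincreasing and
\begin{equation}\label{eq:cross}
V_k(N_{k+1}-1)\ge1\ge V_k(N_{k+1})\qquad\text{for all }k\ge2,
\end{equation}
then $v=s$, so the pentagonal rule is optimal.
\end{lemma}

\begin{proof}
Each $V_k$ is nonincreasing. Thus $V_k(n)\le1$ for $n\ge N_{k+1}$, and $V_k(n)\ge1$ for
$k\le n<N_{k+1}$. This also holds for $k=1$, since $N_2=1$ and $d(1)=1$. The rule accepts
rank $k+1$ exactly when $m-1\ge N_{k+1}$, and
\[
\{1+v(m-k-1)\}-v(m-1)=1-V_k(m-1).
\]
So for $r\ge2$ the rule picks the larger of $v(m-1)$ and $1+v(m-r)$, and it obviously
does so for $r=1$. Hence $v$ satisfies \eqref{eq:bellman}.
\end{proof}

Our estimates will cover $k\ge12$, that is, $m>N_{12}=70$. For smaller $m$ we use
\eqref{eq:d} directly. The values of $10^6d(m)$, rounded to integers, are as follows.

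\begin{center}\small
\begin{tabular}{r|rrrrrrrr}
$m$ & \multicolumn{8}{c}{$10^6d(m)$}\\ \hline
1--8   &1000000&500000&500000&375000&350000&320833&286905&268452\\
9--16  &255556&240952&227053&215781&209097&201515&193869&186625\\
17--24 &179986&175546&171221&166732&162296&158039&154019&150764\\
25--32 &148064&145242&142398&139599&136887&134283&131887&130079\\
33--40 &128192&126275&124365&122484&120648&118869&117150&115792\\
41--48 &114473&113128&111777&110434&109110&107812&106544&105310\\
49--56 &104227&103269&102291&101305&100318&99339&98372&97420\\
57--64 &96486&95572&94703&93984&93250&92509&91765&91024\\
65--72 &90287&89559&88840&88133&87438&86755&86177&85613
\end{tabular}
\end{center}

The first five entries are exact, and $d$ is nonincreasing in this range. We have
$V_2(3)=1$ and $V_2(4)=7/8$. Adding consecutive entries gives \eqref{eq:cross}, with
strict inequalities, for $3\le k\le11$:

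\begin{center}\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{r|ccccccccc}
$k$&3&4&5&6&7&8&9&10&11\\ \hline
$N_{k+1}$&7&11&17&23&30&39&48&58&70\\
$V_k(N_{k+1}-1)$&1.0458&1.0519&1.0069&1.0138&1.0170&1.0028&1.0062&1.0083&1.0015\\
$V_k(N_{k+1})$&0.9577&0.9920&0.9711&0.9879&0.9972&0.9881&0.9944&0.9986&0.9935
\end{tabular}
\end{center}

The first table also shows, with more than $10^{-4}$ to spare, that
\begin{equation}\label{eq:smallm}
d(m)<\frac1{\sqrt{2m-1}}+\frac1{6m-3}\qquad\text{for }2\le m\le70 .
\end{equation}

\section{An Energy Principle}\label{se:energy}

In this section $x$ is any real sequence, $h=Tx$, and $k\ge12$. We set
\begin{gather*}
\|x\|_k^2=\sum_{m\in I_k}x(m)^2,\qquad W_i(n)=\sum_{j=0}^{i-1}x(n-j),\\
E_k=\sum_{i=1}^{k-1}W_i(N_k)^2,\qquad Z_k=\sum_{i=0}^{k-2}\binom{k-i}2x(N_k-i).
\end{gather*}
Both $E_k$ and $Z_k$ depend only on the values of $x$ in $I_{k-1}$. The energy $E_k$ is
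a discrete version of a Lyapunov functional that is familiar from delay equations
\citep[cf.][]{LN}.

\begin{lemma}[Energy Inequalities]\label{lm:energy}
One has
\begin{align}
E_{k+1}&\le0.4\,E_k+1.42\,k^{-2}\|h\|_k^2,\label{eq:Ea}\\
\tfrac89k^2\|x\|_k^2&\le E_k+2\|x\|_k\|h\|_k,\label{eq:Eb}\\
\sum_{i=1}^kW_i(m)^2&\le E_k+\tfrac98k^{-2}\|h\|_k^2\qquad\text{for }m\in I_k.\label{eq:Ec}
\end{align}
\end{lemma}

\begin{proof}
Put $b=N_k$ and $C(n)=\sum_{i=1}^{k-1}W_i(n)^2$. For $m\in I_k$ we have
\[
W_i(m)=x(m)+W_{i-1}(m-1)\quad\text{and}\quad\sum_{i=1}^{k-1}W_i(m-1)=h(m)-m\,x(m).
\]
Squaring the first relation and summing over $1\le i\le k$, we get
\begin{equation}\label{eq:energy}
C(m)+W_k(m)^2+(2m-k)x(m)^2=C(m-1)+2x(m)h(m).
\end{equation}
Here $2m-k\ge k^2-\frac43k\ge\frac89k^2$ and $C(b)=E_k$. Summing \eqref{eq:energy} from
$b+1$ to $m$ and using $2xh-\frac89k^2x^2\le\frac98k^{-2}h^2$ gives \eqref{eq:Ec}. Since
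$C(N_{k+1})+W_k(N_{k+1})^2=E_{k+1}$, the sum over all of $I_k$ gives
\begin{equation}\label{eq:energysum}
E_{k+1}+\sum_{j=1}^{k-1}W_k(b+j)^2+\tfrac89k^2\|x\|_k^2\le E_k+2\|x\|_k\|h\|_k,
\end{equation}
and this implies \eqref{eq:Eb}.

Now let $A=\{\sum_{j=1}^{k-1}W_j(b+j)^2\}^{1/2}$. Because
$W_k(b+j)=W_j(b+j)+W_{k-j}(b)$, the sum in \eqref{eq:energysum} is at least
$(A-\sqrt{E_k})^2$. We also have
$2\|x\|_k\|h\|_k\le\frac49k^2\|x\|_k^2+\frac94k^{-2}\|h\|_k^2$, so
\begin{equation}\label{eq:energy3}
E_{k+1}+A^2-2A\sqrt{E_k}+\tfrac49k^2\|x\|_k^2\le\tfrac94k^{-2}\|h\|_k^2 .
\end{equation}
Apply the Cauchy--Schwarz inequality to each square in $A^2+E_{k+1}$. For $1\le i\le k$
the resulting coefficient of $x(b+i)^2$ is at most
\[
\sum_{j=i}^{k-1}j+\sum_{j=k+1-i}^kj=\binom k2+i(k+1-i)\le\frac{3k^2+1}4 .
\]
If $\ell_k=k+1$, the coefficient of $x(b+k+1)^2$ is $\binom{k+1}2$, which obeys the same
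bound. For $k\ge12$ it follows that $\frac49k^2\|x\|_k^2\ge0.59(A^2+E_{k+1})$. We insert
this in \eqref{eq:energy3} and use $1.59A^2-2A\sqrt{E_k}\ge-E_k/1.59$ to get
\eqref{eq:Ea}.
\end{proof}

For sums of $x$ over a block we need more precision, and two exact identities supply it.

\begin{lemma}[Block Sums]\label{lm:sums}
With $b=N_k$ one has
\begin{align}
\Big\{b+\binom k2+1\Big\}W_k(b+k)
&=\sum_{j=1}^kh(b+j)+\sum_{j=1}^k\binom{j-1}2x(b+j)-Z_k,\label{eq:S1}\\
\sum_{m\in I_k}h(m)+Z_{k+1}-Z_k
&=\sum_{j=1}^{\ell_k}\Big\{b+\binom k2+k-\ell_k+2j\Big\}x(b+j).\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
For $J\in\{k,\ell_k\}$, collecting coefficients in the definition of $T$ gives
\[
\sum_{j=1}^Jh(b+j)=Z_k+\sum_{j=1}^J\Big\{b+j+\binom k2-\binom{k-J+j}2\Big\}x(b+j).
\]
For \eqref{eq:S1}, take $J=k$ and use $\binom j2-j=\binom{j-1}2-1$. For \eqref{eq:S2},
take $J=\ell_k$ and add $Z_{k+1}=\sum_{j=1}^{\ell_k}\binom{k+1-\ell_k+j}2x(b+j)$ to both
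sides.
\end{proof}

\section{An Approximate Solution and Its Error}\label{se:approx}

Our approximation to $d$ is
\[
g(t)=\frac1{y(t)}+\frac1{3y(t)^2},\qquad\text{where }y(t)=\sqrt{2t+1/9}.
\]
Its derivatives alternate in sign, and the first four are
\begin{equation}\label{eq:derivs}
\begin{aligned}
g'&=-y^{-3}-\tfrac23y^{-4},& g''&=3y^{-5}+\tfrac83y^{-6},\\
g'''&=-15y^{-7}-16y^{-8},& g^{(4)}&=105y^{-9}+128y^{-10}.
\end{aligned}
\end{equation}
We put $\delta=d-g$ and $R=T\delta$. By \eqref{eq:d}, the residual $R(m)=k-(Tg)(m)$ is an
explicit function on $I_k$. We measure the position of $m=N_k+j$ in $I_k$ by
\begin{equation}\label{eq:xi}
\xi=\frac1k\Big(j-\frac k2-\frac13-\phi_k\Big)\in\Big[-\frac12,\frac12\Big],
\qquad\text{where }\phi_k=\frac k3-\Big\lfloor\frac k3\Big\rfloor .
\end{equation}

\begin{proposition}\label{pr:residual}
For $k\ge12$ and $m\in I_k$ one has
\begin{equation}\label{eq:R1}
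\big|2kR(m)-(0.09-\xi^2)\big|\le0.04 .
\end{equation}
Moreover, uniformly for $m\in I_k$,
\begin{equation}\label{eq:R2}
2kR(m)=\frac1{12}-\xi^2
+\frac1k\Big(\frac16-\frac{11\xi}{36}-\frac{\xi^2}3+2\xi^3\Big)+O(k^{-2}).
\end{equation}
\end{proposition}

\step{First Step: An Exact Formula}

Let $Y$ be a random variable that equals $i$ with probability $(k-i)/\binom k2$ for
$1\le i<k$. Its mean is $(k+1)/3$, and $U=Y-\E Y$ satisfies
\[
\E U^2=\frac{(k+1)(k-2)}{18},\qquad \E U^3=\frac{2k-1}{15}\,\E U^2,\qquad
|U|\le\frac{2(k-2)}3 .
\]
We set
\[
\mu=m-\frac{k+1}3,\quad \eta=y(\mu),\quad u=\eta-k,\quad \rho=y(m)-\eta,\quad
\lambda=\frac{u+1/2}{\eta},
\]
and $S=\binom k2\{\E g(\mu-U)-g(\mu)\}$, so that $R(m)=k-mg(m)-\binom k2g(\mu)-S$.
The definitions give $\eta^2=k^2+2k\xi+\frac19$, and hence
\begin{equation}\label{eq:u}
u-\xi=\frac{1/9-u^2}{2k},\qquad -0.51\le u\le0.5,\qquad \eta\ge11.49 .
\end{equation}
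They also give
\begin{gather*}
mg(m)=\frac{\eta+\rho}2+\frac16-\frac{g(m)}{18},\qquad
\eta\rho=\frac{k+1}3-\frac{\rho^2}2,\\
k(k-1)=\eta^2-(2u+1)\eta+u(u+1).
\end{gather*}
By substitution we find
\[
2\eta R(m)=-u^2+\frac{\rho^2}2+\frac{\eta g(m)}9-\frac{u(u+1)}{3\eta}-2\eta S,
\]
which we write as
\begin{equation}\label{eq:exact}
2\eta R(m)=\frac1{12}-u^2+\eps_1+\eps_2+\eps_3-\eps_4,
\end{equation}
where
\[
\eps_1=\frac{\rho^2}2-\frac1{18},\quad \eps_2=\frac{\eta g(m)-1}9,\quad
\eps_3=\frac{1/2-u^2}{3\eta},\quad \eps_4=2\eta S+\frac\lambda3-\frac1{12}.
\]

\step{Second Step: The Four Error Terms}

The equation for $\eta\rho$ and \eqref{eq:u} give
$\frac13\le\rho\le(k+1)/(3\eta)\le0.3772$. With $y=y(m)$ we then have
$\eta g(m)=(y-\rho)(y+\frac13)/y^2\in[0.995,1]$. Thus
\[
0\le\eps_1\le0.0156,\qquad -0.0006\le\eps_2\le0,\qquad 0\le\eps_3\le0.0146 .
\]

For $\eps_4$ we expand $g(\mu-U)$ about $\mu$ with a fourth order remainder. By
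\eqref{eq:derivs} we have $0\le-g'''(\mu)\le6g''(\mu)/\eta^2$. For $t$ between $\mu$ and
$\mu-U$ we have $y(t)^2\ge\eta^2-\frac43(k-2)\ge0.89\eta^2$, so
\[
0\le g^{(4)}(t)\le0.89^{-5}g^{(4)}(\mu)\le1.8\cdot48\,g''(\mu)/\eta^4 .
\]
Since $\E U^4\le\frac49\eta^2\E U^2$, we obtain
$S=\frac12\binom k2g''(\mu)\,\E U^2\,(1+\omega)$ with
\[
0\le\omega\le\frac{2(2k-1)}{15\eta^2}+\frac{3.2}{\eta^2}\le0.05 .
\]
Because $1-\lambda=(k-\frac12)/\eta$, this says that
\begin{equation}\label{eq:S}
2\eta S=\frac{(1-\lambda)^4}{12}\cdot\frac{(k+1)k(k-1)(k-2)}{(k-1/2)^4}
\Big(1+\frac8{9\eta}\Big)(1+\omega).
\end{equation}
The second factor lies between $1-\frac52(k-\frac12)^{-2}$ and $1$, so the product of the
last three factors lies in $[1,1.132]$. Also $-0.001\le\lambda\le0.08$, so
\[
\frac{(1-\lambda)^4}{12}+\frac\lambda3-\frac1{12}
=\frac{\lambda^2(6-4\lambda+\lambda^2)}{12}\in[0,0.0032].
\]
It follows that $0\le\eps_4\le0.0143$.

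\step{Completion of the Proof of Proposition \ref{pr:residual}}

We multiply \eqref{eq:exact} by $k/\eta=1-u/\eta\le1.0444$. The four error terms then
contribute an amount in $[-0.0157,0.0316]$. By \eqref{eq:u},
\[
\Big|\frac k\eta\Big(\frac1{12}-u^2\Big)-\Big(\frac1{12}-\xi^2\Big)\Big|
\le\frac{|u|}{\eta}\Big|\frac1{12}-u^2\Big|+|\xi^2-u^2|\le0.0079+0.0063 .
\]
Hence $2kR(m)-(\frac1{12}-\xi^2)\in[-0.03,0.046]$, which implies \eqref{eq:R1}.

As $k\to\infty$, the equation for $\eta\rho$ gives
$\rho=\frac13+\frac{5-6u}{18k}+O(k^{-2})$, and the cubic Taylor term gives
$\omega=\frac2{9k}+O(k^{-2})$. With \eqref{eq:S} we then have, up to errors $O(k^{-2})$,
\[
\eps_1=\frac{5-6u}{54k},\qquad\eps_2=0,\qquad\eps_3=\frac{1/2-u^2}{3k},\qquad
\eps_4=\frac5{54k}.
\]
Thus $2\eta R(m)=\frac1{12}-u^2+(\frac16-\frac u9-\frac{u^2}3)/k+O(k^{-2})$. To get
\eqref{eq:R2} we substitute $u=\xi+(\frac19-\xi^2)/(2k)+O(k^{-2})$ and multiply by
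$k/\eta=1-\xi/k+O(k^{-2})$. \qed

\step{From the Residual to the Error}

From now on $W_i$, $E_k$ and $Z_k$ are formed from $x=\delta$, unless we say otherwise.

\begin{proposition}\label{pr:error}
For $k\ge11$ one has $\|\delta\|_k\le0.23\,k^{-5/2}$. For $k\ge12$ and $\nu=k+\frac13$,
one has $E_k\le0.016\,k^{-3}$ and
\begin{gather}
\sum_{i=1}^kW_i(m)^2\le0.021\,k^{-3}\qquad\text{for }m\in I_k,\label{eq:Wall}\\
|W_k(N_k+k)|\le0.15\,\nu^{-2}.\label{eq:Wcrit}
\end{gather}
\end{proposition}

\begin{proof}
We first show that for $k\ge12$
\begin{equation}\label{eq:Rnorms}
\|R\|_k^2\le\frac{0.0043}k\qquad\text{and}\qquad
\Big|\sum_{j=1}^kR(N_k+j)\Big|\le0.024 .
\end{equation}
On $I_k$ the values of $\xi$ form an arithmetic progression with step $1/k$. If
$\ell_k=k$, its center is $\pm1/(6k)$, so $\xi^2$ has mean $\frac1{12}-\frac1{18k^2}$ and
variance at most $\frac1{180}+\frac1{108k^2}$. If $\ell_k=k+1$, then $k\ge14$ and the
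center is $0$, so $\xi^2$ has mean $\frac1{12}+\frac1{6k}$ and variance at most
$(1+1/k)^4/180$. In both cases the mean is within $0.008$ of $0.09$ and the variance is
at most $0.00733$. The root mean square of $0.09-\xi^2$ is therefore at most $0.086$.
Now \eqref{eq:R1} gives $\|R\|_k^2\le\ell_k(0.126)^2/(4k^2)$, and the first bound follows
from $\ell_k\le15k/14$. Over the first $k$ points of $I_k$ the mean of $\xi^2$ is within
$1/(6k^2)$ of $\frac1{12}$, and hence within $0.008$ of $0.09$. With \eqref{eq:R1} this
gives the second bound.

On $I_{11}=\{59,\dots,70\}$ the values of $10^6\delta(m)$ are, to within one unit,
\[
-134,\ -36,\ 26,\ 61,\ 74,\ 72,\ 57,\ 34,\ 4,\ -30,\ -67,\ -106 .
\]
So $\|\delta\|_{11}<2.5\cdot10^{-4}<0.23\cdot11^{-5/2}$, and by Cauchy--Schwarz
$E_{12}\le66\|\delta\|_{11}^2<0.016\cdot12^{-3}$. Since
\[
0.4\cdot0.016+1.42\cdot0.0043<0.016\,(12/13)^3,
\]
induction with \eqref{eq:Ea} gives $E_k\le0.016\,k^{-3}$ for all $k\ge12$. Then
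\eqref{eq:Ec} gives \eqref{eq:Wall}. By \eqref{eq:Eb}, the number $a=k^{5/2}\|\delta\|_k$
satisfies $\frac89a^2\le0.016+0.132a$, so $a\le0.23$.

Finally we use \eqref{eq:S1}. We have $N_k+\binom k2+1\ge(k-\frac13)^2$ and
$\sum_{i=1}^n\binom i2^2\le\frac14\sum_{i=1}^n(i-\frac12)^4\le n^5/20$. So Cauchy--Schwarz
and \eqref{eq:Rnorms} give
\[
(k-\tfrac13)^2|W_k(N_k+k)|\le0.024+\frac{0.23}{\sqrt{20}}
\Big\{\Big(\frac{k-1}k\Big)^{5/2}+\Big(\frac k{k-1}\Big)^{5/2}\Big\}\le0.13 .
\]
Since $\nu/(k-\frac13)\le37/35$, this proves \eqref{eq:Wcrit}.
\end{proof}

\section{Proofs of Theorems \ref{thm:rule} and \ref{thm:shape}}\label{se:opt}

Throughout this section $k\ge12$ and $\nu=k+\frac13$. By \eqref{eq:R1},
\begin{equation}\label{eq:Rrange}
-0.1/k\le R(m)\le0.065/k\qquad\text{for all }m>N_k .
\end{equation}
For $1\le t\le N_{k+1}+1$ we have $1\le y(t)\le k+1$, and so
\begin{equation}\label{eq:slope}
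t\,|g'(t)|=\frac{(y^2-1/9)(y+2/3)}{2y^4}\ge\frac1{2y}\ge\frac{0.46}k .
\end{equation}

\step{First Step: Concavity}

For $m\in I_k$, subtracting $(T\delta)(m)$ from $(T\delta)(m+1)$ gives
\[
(m+1)\{\delta(m+1)-\delta(m)\}=R(m+1)-R(m)-(k+1)\delta(m)+\chi W_k(m),
\]
where $\chi=1$ if $m+1\in I_k$ and $\chi=0$ otherwise. By \eqref{eq:Rrange} and
Proposition \ref{pr:error}, the right side is at most $(0.165+0.072+0.042)/k<0.28/k$. By
convexity and \eqref{eq:slope} we have $(m+1)\{g(m+1)-g(m)\}\le-0.46/k$. Hence
$d(m+1)<d(m)$ for $m>70$. Together with the first table, this shows that $d$ is
nonincreasing.

\step{Second Step: Location of the Thresholds}

We write $V_k(n)=\Gamma(n)+W_k(n)$, where $\Gamma(t)=\sum_{i=0}^{k-1}g(t-i)$, and we put
\[
t_0=\frac{k(3k-1)}6+k-\frac12 .
\]
This choice makes $y(t_0-\frac{k-1}2)=\nu$. Expanding each summand about
$t_0-\frac{k-1}2$, we get
\[
\Gamma(t_0)=1-\frac1{9\nu^2}+\frac{(k-1)k(k+1)(k+11/9)}{8\nu^6}+\eps,
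\qquad 0\le\eps\le\frac{k^5}{1920}\cdot\frac{132}{k^9}.
\]
For the remainder we used $y\ge k-\frac16$ on $[t_0-k+1,t_0]$, which gives
$g^{(4)}\le132k^{-9}$ there. The numerator in the third term is at most $\nu^4$ by the
arithmetic-geometric mean inequality, and it is at least $k^4\ge\frac89\nu^4$. Thus
$1\le\Gamma(t_0)\le1+0.015\,\nu^{-2}$.

Since $-g'$ is convex and decreasing, for $|t-t_0|\le\frac56$ we also have
\[
-\Gamma'(t)\ge k\,\Big|g'\Big(t_0+\frac56-\frac{k-1}2\Big)\Big|
\ge\frac{k(k+1)}{(\nu^2+5/3)^2}\ge\frac1{\nu^2}.
\]
The last step uses $k(k+1)=\nu^2+\frac\nu3-\frac29$ and $\nu>12$. Consequently, for
$0\le z\le\frac56$,
\begin{equation}\label{eq:Gamma}
\Gamma(t_0-z)\ge1+z\,\nu^{-2}\qquad\text{and}\qquad
\Gamma(t_0+z)\le1-(z-0.015)\,\nu^{-2}.
\end{equation}

Let $n_0=N_k+k=t_0+\frac12-\phi_k$. This is one of the two integers $N_{k+1}-1$ and
$N_{k+1}$, and we call the other one $n_1$. Their positions are as follows.
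\[
\begin{array}{c|c|cc}
k\bmod3&N_{k+1}&n_0-t_0&n_1-t_0\\ \hline
0&n_0&1/2&-1/2\\
1&n_0&1/6&-5/6\\
2&n_1&-1/6&5/6
\end{array}
\]
By \eqref{eq:Gamma} we have $\Gamma(N_{k+1}-1)>1>\Gamma(N_{k+1})$ in each case, and
\[
|\Gamma(n_0)-1|>0.15\,\nu^{-2},\qquad|\Gamma(n_1)-1|>0.48\,\nu^{-2}.
\]
On the other hand, $|W_k(n_0)|\le0.15\,\nu^{-2}$ by \eqref{eq:Wcrit}. Also
$W_k(n_1)-W_k(n_0)$ is a difference of two values of $\delta$ on $I_{k-1}\cup I_k$, at
least one of them on $I_k$. Hence
\[
|W_k(n_1)|\le0.15\,\nu^{-2}+0.23\{k^{-5/2}+(k-1)^{-5/2}\}\le0.31\,\nu^{-2}.
\]
So $V_k-1$ has the same sign as $\Gamma-1$ at both points, and \eqref{eq:cross} holds
strictly for all $k\ge12$.

\step{Completion of the Proof of Theorem \ref{thm:rule}}

The hypotheses of Lemma \ref{lm:verify} are now verified, so $v=s$. The two decisions
at rank $k+1$ tie exactly when $V_k(m-1)=1$. This never happens for $k\ge3$, since
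\eqref{eq:cross} is strict there. For $k=1$ it happens only at $m=2$, and for $k=2$ only
at $m=4$. \qed

\step{Completion of the Proof of Theorem \ref{thm:shape}}

Since $s=v$, the first step shows that $s$ is concave. Let
$f(t)=\sqrt{2t}+\frac16\log t$. Then $f'(t)=g(t-\frac1{18})$ is convex, so
\[
f(m)-f(m-1)\ge g(m-\tfrac59)=\frac1{\sqrt{2m-1}}+\frac1{6m-3}.
\]
It therefore suffices to show that $d(m)<g(m-\frac59)$ for $m\ge2$. For $m\le70$ this is
\eqref{eq:smallm}. For $m\in I_k$ with $k\ge12$, Proposition \ref{pr:error} gives
$\sum_{i=1}^{k-1}W_i(m-1)^2\le0.021\,k^{-3}$. Then Cauchy--Schwarz and \eqref{eq:Rrange}
give
\[
m\,\delta(m)=R(m)-\sum_{i=1}^{k-1}W_i(m-1)\le\frac{0.065+0.145}k=\frac{0.21}k,
\]
while \eqref{eq:slope} gives $m\{g(m-\frac59)-g(m)\}\ge\frac59m|g'(m)|>0.25/k$. Thus
$s-f$ is strictly decreasing. Its first value is $1-\sqrt2$, and its limit is the
constant $c$ of the next section. \qed

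\section{Proof of Theorem \ref{thm:expansion}}\label{se:exp}

\step{First Step: The Constant}

Let $F(t)=f(t+\frac59)$. Then $F(m)-F(m-1)$ is the integral of $g$ over
$[m-\frac12,m+\frac12]$, so
\[
0\le F(m)-F(m-1)-g(m)\le g''(m-\tfrac12)/24 .
\]
The sum of these differences over $m>n$ is at most $|g'(n)|/24$. By Proposition
\ref{pr:error},
\[
\sum_{m>70}|\delta(m)|\le0.23\sqrt{15/14}\,\sum_{k\ge12}k^{-2}<0.021 .
\]
Since $s(m)-s(m-1)=g(m)+\delta(m)$, it follows that $s(n)-F(n)$ has a limit $c$, and
that $c$ is within $0.022$ of $s(70)-F(70)$. To four places, $s(70)=11.6979$ and
$F(70)=12.5884$, so $-0.92<c<-0.86$. Expanding $F(n)$, we obtain
\begin{equation}\label{eq:tailform}
s(n)=f(n)+c+\frac5{9\sqrt{2n}}+\frac5{54n}-\sum_{m>n}\delta(m)+O(n^{-3/2}).
\end{equation}
It remains to evaluate the tail sum.

\step{Second Step: The Profile of $\delta$ in a Block}

Let $P=2Q-\frac{71}{432}$, so that
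\[
P(\theta)=\theta-\frac{\theta^2}2-\frac7{12}+\frac{e^{-2\theta}}{2(1-e^{-2})}
\qquad\text{for }0\le\theta\le1 .
\]
Direct calculation gives
\begin{equation}\label{eq:ode}
P(0)=P(1),\qquad\int_0^1P=0,\qquad
P'(\theta)+2P(\theta)=\tfrac1{12}-(\theta-\tfrac12)^2\quad\text{on }[0,1].
\end{equation}
In particular, the periodic function $P$ has a Lipschitz derivative on the whole line.
For $m=N_k+j$ with $|j|\le k+1$ we have
\begin{equation}\label{eq:phase}
\sqrt{2m}+\tfrac16=k+j/k+O(1/k).
\end{equation}
So the sequence $p(m)=(2m)^{-3/2}P'(\sqrt{2m}+\frac16)$ satisfies
$p(N_k+j)=k^{-3}P'(j/k)+O(k^{-4})$ for such $j$. If $m=N_k+j\in I_k$ and $\theta=j/k$,
then a Riemann sum and an integration by parts give
\begin{align*}
2k\,(Tp)(m)&=P'(\theta)+2\int_0^1(1-z)P'(\theta-z)\,dz+O(1/k)\\
&=P'(\theta)+2P(\theta)+O(1/k).
\end{align*}
Since $\xi=\theta-\frac12+O(1/k)$, the relations \eqref{eq:R2} and \eqref{eq:ode} show
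that $T(\delta-p)=O(k^{-2})$ on $I_k$.

We now apply Lemma \ref{lm:energy} to $x=\delta-p$, for which $\|h\|_k^2=O(k^{-3})$. By
\eqref{eq:Ea} the energy of $x$ is $O(k^{-5})$, and then \eqref{eq:Eb} gives
$\|x\|_k=O(k^{-7/2})$. Hence $\sum_{m\in I_k}|\delta(m)-p(m)|=O(k^{-3})$. For any fixed
polynomial $\psi$, and uniformly in $0\le J\le\ell_k$, we therefore have
\begin{equation}\label{eq:profile}
\sum_{j=1}^J\psi(j/k)\,\delta(N_k+j)
=k^{-2}\int_0^{J/k}\psi(\theta)P'(\theta)\,d\theta+O(k^{-3}).
\end{equation}

\step{Third Step: Sums over Whole Blocks}

Let $B_k=\sum_{m\in I_k}\delta(m)$. We take $\psi=1,\theta,\theta^2$ in
\eqref{eq:profile}, and we recall that $\sum_{m\in I_k}|\delta(m)|=O(k^{-2})$. This gives
\[
B_k=O(k^{-3}),\qquad\sum_{j=1}^{\ell_k}j\,\delta(N_k+j)=\frac{P(0)}k+O(k^{-2}),\qquad
Z_{k+1}=Z+O(1/k),
\]
where $Z=\frac12\int_0^1\theta^2P'(\theta)\,d\theta$.

Next we sum \eqref{eq:R2} over $I_k$. By the means computed in the proof of Proposition
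\ref{pr:error}, the sum of $\frac1{12}-\xi^2$ is $O(1/k)$ if $\ell_k=k$, and it is
$-\frac16+O(1/k)$ if $\ell_k=k+1$. The terms of order $1/k$ sum to
$\frac16-\frac1{36}+O(1/k)$. Thus
\[
\sum_{m\in I_k}R(m)=\frac{\gamma_k}k+O(k^{-2}),\qquad
\gamma_k=\begin{cases}5/72,&k\equiv0,1\pmod3,\\-1/72,&k\equiv2\pmod3.\end{cases}
\]
In \eqref{eq:S2} we have $N_k+\binom k2+k-\ell_k=k^2+O(k)$, so that identity becomes
\[
B_k=\frac{\gamma_k-2P(0)}{k^3}+\frac{Z_{k+1}-Z_k}{k^2}+O(k^{-4}).
\]
The periodic sequence $\gamma_k$ has mean $\frac1{24}$. Since $Z_i-Z=O(1/i)$, summation
by parts gives $\sum_{i\ge k}i^{-2}(Z_{i+1}-Z_i)=O(k^{-3})$. Hence
\begin{equation}\label{eq:Btail}
\sum_{i\ge k}B_i=\frac{1/48-P(0)}{k^2}+O(k^{-3}).
\end{equation}

\step{Completion of the Proof of Theorem \ref{thm:expansion}}

Let $n=N_k+J\in I_k$. We subtract \eqref{eq:profile} with $\psi=1$ from
\eqref{eq:Btail}, and we use \eqref{eq:phase} to get
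\[
\sum_{m>n}\delta(m)=\frac{1/48-P(J/k)}{k^2}+O(k^{-3})
=\frac{1/48-P(\sqrt{2n}+1/6)}{2n}+O(n^{-3/2}).
\]
Since $\frac5{54}-\frac1{96}+\frac12P=Q$, substitution in \eqref{eq:tailform} gives
\eqref{eq:main}. \qed

\section{Consequences and Open Problems}\label{se:further}

The function $Q$ is not constant, and the numbers $\sqrt{2n}$ are dense modulo one. So
Theorem \ref{thm:expansion} shows that $s(n)-\frac16\log n$ has no expansion in powers of
$n^{-1/2}$ with constant coefficients and error $o(1/n)$.

\citet{BR} proved that $\widehat s(n)\le\sqrt{2n}$ for all $n$. Combined with Theorem
\ref{thm:shape}, this makes the logarithmic advantage found by \citet{PS} explicit:
\[
s(n)-\widehat s(n)>\tfrac16\log n-0.92\qquad\text{for all }n\ge1 .
\]

Two problems remain. The first is to identify $c$. Comparing \eqref{eq:main} with the
tabulated values suggests that $c\approx-0.890$, but we have no closed form. The second
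is to explain the pentagonal rule. Our proof locates each threshold near the point
$t_0$, which stays at least $\frac16$ away from the integers, and it treats the first
eleven thresholds by direct calculation. A structural argument that covers every $m$ at
once might also shed light on $c$.

\begin{thebibliography}{99}

\bibitem[Arlotto, Nguyen and Steele(2015)]{ANS}
Arlotto, A., Nguyen, V.~V. and Steele, J.~M. (2015). Optimal online selection of a
monotone subsequence: a central limit theorem. \emph{Stochastic Process. Appl.}
\textbf{125}, 3596--3622.

\bibitem[Arlotto, Wei and Xie(2018)]{AWX}
Arlotto, A., Wei, Y. and Xie, X. (2018). An adaptive $O(\log n)$-optimal policy for the
online selection of a monotone subsequence from a random sample. \emph{Random Structures
Algorithms} \textbf{52}, 41--53.

\bibitem[Baer and Brock(1968)]{BB}
Baer, R.~M. and Brock, P. (1968). Natural sorting over permutation spaces.
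\emph{Math. Comp.} \textbf{22}, 385--410.

\bibitem[Bruss and Robertson(1991)]{BR}
Bruss, F.~T. and Robertson, J.~B. (1991). `Wald's lemma' for sums of order statistics of
i.i.d.\ random variables. \emph{Adv. in Appl. Probab.} \textbf{23}, 612--623.

\bibitem[Gnedin(2000)]{G}
Gnedin, A.~V. (2000). A note on sequential selection from permutations.
\emph{Combin. Probab. Comput.} \textbf{9}, 13--17.

\bibitem[Gnedin and Seksenbayev(2021)]{GS}
Gnedin, A. and Seksenbayev, A. (2021). Asymptotics and renewal approximation in the
online selection of increasing subsequence. \emph{Bernoulli} \textbf{27}, 1851--1869.

\bibitem[Levin and Nohel(1964)]{LN}
Levin, J.~J. and Nohel, J.~A. (1964). On a nonlinear delay equation.
\emph{J. Math. Anal. Appl.} \textbf{8}, 31--44.

\bibitem[Peng and Steele(2016)]{PS}
Peng, P. and Steele, J.~M. (2016). Sequential selection of a monotone subsequence from a
random permutation. \emph{Proc. Amer. Math. Soc.} \textbf{144}, 4973--4982.

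\bibitem[Samuels and Steele(1981)]{SS}
Samuels, S.~M. and Steele, J.~M. (1981). Optimal sequential selection of a monotone
sequence from a random sample. \emph{Ann. Probab.} \textbf{9}, 937--947.

\bibitem[Seksenbayev(2018)]{Sek}
Seksenbayev, A. (2018). Refined asymptotics in the online selection of an increasing
subsequence. arXiv:1808.06300.

\end{thebibliography}

\end{document}
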